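\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\De}{\underline{D}}
\newcommand{\Ee}{\underline{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathfrak}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{IDer}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\newcounter{numero}
\renewcommand{\thenumero}{(\thesection.\arabic{numero})}
\newcommand{\numero}{\par\medskip\refstepcounter{numero}\noindent{\sc\thenumero\ }}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{numero}\noindent
{\sc\thenumero\ #1.}\ \itshape}{\par\medskip}
\newenvironment{remark}{\par\medskip\refstepcounter{numero}\noindent
{\sc\thenumero\ Remark.}\ }{\par\medskip}
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\par\medskip}

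\begin{document}

\title{Generation and Integrability of Hasse--Schmidt Derivations over Arbitrary Base Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finitely many Hasse--Schmidt derivations of infinite length of an algebra generate all the others if and only if their degree 1 components generate the module of integrable derivations. For a noetherian algebra essentially of finite type over any ring, we prove that there is an integer $q$ such that every $q$-integrable derivation is integrable, so that a single finite family generates in all lengths. We also construct an excellent discrete valuation ring with a non-integrable derivation over a coefficient field.
\medskip

\noindent Keywords: Hasse--Schmidt derivation, Integrable derivation, Leap, Coefficient field.\\
MSC 2020: 13N15, 13B40, 13H05, 16T05.
\end{abstract}

\section*{Introduction}

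Let $A$ be an algebra over a ring $k$. Fern\'andez-Lebr\'on and Narv\'aez-Macarro proved in \cite[Th.~2.8]{FN} that every Hasse--Schmidt derivation of $A$ is a non-linear combination of given ones $\De^1,\dots,\De^n$, provided that $D^1_1,\dots,D^n_1$ generate $\Der_k(A)$. A multivariate version is given in \cite{N18}. In infinite length this hypothesis forces all the modules in the chain
$$\Der_k(A)=\Ider_k(A;1)\supset\Ider_k(A;2)\supset\cdots\supset\Ider_k(A)$$
of $m$-integrable derivations to be equal, which often fails for singular algebras.

In this paper we replace it by a necessary and sufficient condition, valid for all $k$ and $A$: in infinite length, the $D^d_1$ must generate $\Ider_k(A)$.

A finite family which generates in all lengths at once exists only if the above chain is stationary. Whether the chain is stationary for algebras of finite type is a question of Narv\'aez Macarro \cite[Question 3.6.5]{N12}. After partial results (see \cite{BT}), Miyamoto \cite{Mi} proved that it reaches $\Ider_k(A)$ in finitely many steps when $k$ is an algebraically closed field of positive characteristic, and deduced that it is stationary when $k$ is perfect. His proof uses the finiteness of the Frobenius map. We show that the chain reaches $\Ider_k(A)$ for every noetherian algebra essentially of finite type over \emph{any} ring. This includes imperfect fields, $\Z$, and non-excellent base rings.
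\medskip

The paper is arranged as follows.
\medskip

Section 1 fixes the notations and proves a fibrewise criterion for an algebra to be a filtered colimit of smooth ones.
\medskip

In section 2 we show that the first non-zero component of a Hasse--Schmidt derivation is integrable, and we deduce the generation theorem \ref{gen}.
\medskip

Section 3 contains the finiteness theorem \ref{fin}. The main point is that integrability commutes with localization. To prove it we attach to each Hasse--Schmidt derivation an algebra of Taylor series, which turns out to be a filtered colimit of smooth $A$-algebras.
\medskip

In section 4 we turn to coefficient fields. We give an example of the kind asked for in \cite[Remark 3.16]{FN}, whose existence is still recorded as unknown in \cite{T26}.

\section{Preliminaries and notations}

Rings are commutative and unital, apart from rings of operators and the ring $H$ of section \ref{sec:gen}. A \emph{length} is a positive integer or $\infty$, and we agree that $\lfloor\infty/l\rfloor=\infty$.

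\numero {\it Hasse--Schmidt derivations} (cf. \cite[\S 27]{Mat}, \cite{N12}).
\medskip

Let $A$ be a $k$-algebra, $A_m=A[t]/(t^{m+1})$ and $A_\infty=A[[t]]$. A \emph{Hasse--Schmidt derivation} of length $m$ is a sequence $\De=(D_i)_{0\le i<m+1}$ in $\End_k(A)$ such that $D_0=\Id$ and $D(t)=\sum D_it^i:A\to A_m$ is a ring homomorphism. They form a group $\HS_k(A;m)$ under the product of series, and they extend uniquely to rings of fractions of $A$.

A derivation $\delta$ is \emph{$m$-integrable} if $\delta=D_1$ for some $\De\in\HS_k(A;m)$, which is then called an \emph{$m$-integral} of $\delta$. Such derivations form a submodule $\Ider_k(A;m)$ of $\Der_k(A)$. We omit $m$ when $m=\infty$.

\numero {\it Non-linear combinations} (cf. \cite[\S 2]{FN}, \cite{N18}).
\medskip

Let $\DD=(\De^1,\dots,\De^n)$ be a family of Hasse--Schmidt derivations of lengths $m_1,\dots,m_n$, and let $m$ be a length. We call $c=(c_1,\dots,c_n)$, with $c_d=\sum_{l\ge1}C_{ld}t^l\in A_m$, \emph{admissible} if $C_{ld}=0$ whenever $m_d<\lfloor m/l\rfloor$. This implies $c_d^{m_d+1}=0$ for finite $m_d$, and it is no restriction if all $m_d\geq m$. Put $D_\mu=D^1_{\mu_1}\circ\cdots\circ D^n_{\mu_n}$. Since $D_\mu(ab)=\sum_{\beta+\gamma=\mu}D_\beta(a)D_\gamma(b)$, the series
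$$c\bullet\DD=\sum_{\mu\in\N^n,\ \mu_d\le m_d}c_1^{\mu_1}\cdots c_n^{\mu_n}D_\mu$$
belongs to $\HS_k(A;m)$. Its coefficient of $t^i$ is the expression in formula (1) of \cite{FN}. We say that $\DD$ \emph{generates} $\HS_k(A;m)$ if every element of this group is $c\bullet\DD$ for some admissible $c$.

If $c,c'$ are admissible and congruent modulo $t^l$, then $c^\mu\equiv c'^\mu$ modulo $t^{l+1}$ for $|\mu|\ge2$, and so
\begin{equation}\label{lin}
c'\bullet\DD-c\bullet\DD\equiv t^l\sum_{d=1}^n(C'_{ld}-C_{ld})D^d_1\mod t^{l+1}.
\end{equation}

\numero {\it Series in infinitely many variables.}
\medskip

For an $A$-module $M$, let $\Pi(M)=\varprojlim_r M[[t_1,\dots,t_r]]$ be the set of all formal sums $f=\sum f_\alpha\mathbf t^\alpha$, where $f_\alpha\in M$ and $\alpha=(\alpha_1,\alpha_2,\dots)$ runs over the finitely supported sequences in $\N$. It is a module over the ring $\Pi(A)$, and linear maps act on it coefficientwise. If $A$ is a domain, so is $\Pi(A)$.

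\numero\label{ind} {\it Ind-smooth algebras} (cf. \cite[Chapter ``Smoothing Ring Maps'']{St}).
\medskip

Let $R$ be a noetherian ring. An $R$-algebra $\Lambda$ is \emph{ind-smooth} if it is a filtered colimit of smooth $R$-algebras. Equivalently, every $R$-algebra map $C\to\Lambda$ with $C$ of finite type factors through a smooth $R$-algebra. We use two known facts.
\begin{enumerate}
\item[(a)] Every smooth $R$-algebra is a retract of a \emph{standard smooth} one, that is, of an algebra $R[Y]/(g_1,\dots,g_c)$ in which some $c\times c$ minor of $\partial g/\partial Y$ is invertible \cite[Tag 07CH]{St}. Hence the above factorization can be taken through a standard smooth algebra.
\item[(b)] If $\Lambda$ is flat over $R$, $I\subset R$ is a nilpotent ideal and $\Lambda/I\Lambda$ is ind-smooth over $R/I$, then $\Lambda$ is ind-smooth over $R$ \cite[Tag 07CM]{St}.
\end{enumerate}

The next proposition is the reduction to a base field in the proof of Popescu's theorem (cf. \cite[Tag 07F5]{St}). We include a proof, since we need it without assuming $\Lambda$ noetherian.

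\begin{stat}{Proposition}\label{fib}
Let $\Lambda$ be a flat algebra over a noetherian ring $R$. If $\Lambda\otimes_R\kappa(\p)$ is ind-smooth over the residue field $\kappa(\p)$ for every prime $\p$, then $\Lambda$ is ind-smooth over $R$.
\end{stat}

\begin{proof}
By noetherian induction we may assume that $\Lambda/I\Lambda$ is ind-smooth over $R/I$ for every ideal $I\ne0$. By (b) we may then assume $R$ reduced. Let $S$ be the set of non-zero-divisors of $R$. The ring $S^{-1}R$ is a finite product of residue fields, so $S^{-1}\Lambda$ is ind-smooth over it. By flatness, $\Lambda\subset S^{-1}\Lambda$.

Let $C=R[X]/\G a\to\Lambda$ be given. After inverting $S$ it factors through a standard smooth algebra $S^{-1}R[W]/(g')$. Rescaling variables and equations, we may assume that $g'$ has coefficients in $R$ and that the $W_i$ are sent into $\Lambda$. Write the image of $X$ as $h(W)/s$, with $s\in S$ and $h$ defined over $R$. Put $Y=(X,W)$ and $g=(g',sX-h)$, and let $y$ be the image of $Y$ in $\Lambda$. Then $g(y)=0$. Clearing denominators, we find $\pi\in S$ and a matrix $M$ over $R[Y]$ such that
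$$\pi\G a\subset(g),\qquad JM\equiv\pi\Id\mod(g),\qquad\text{where }J=\partial g/\partial Y.$$

The map $R[Y]/(g,\pi^2)\to\Lambda/\pi^2\Lambda$ factors through a standard smooth $R/\pi^2R$-algebra. Adding the $Y_i$ to its variables, with one equation for each, we write this algebra as $R[Y,W']/(f,\pi^2)$, where $(g)\subset(f,\pi^2)$. Let
$$B'=R[Y,W',Z]/(f-\pi^2Z),$$
with one variable $Z_j$ for each $f_j$. This algebra is smooth over $R$: its jacobian matrix has maximal rank at the primes containing $\pi$ because of the variables $Y,W'$, and at the other primes because of $Z$. Lifting the images of $W'$ to $\Lambda$, we get a map $B'\to\Lambda$ which sends the class $u$ of $Y$ to $y$.

We have $g(u)=\pi^2v$ for a vector $v$ over $B'$, and $v$ is sent to $0$ since $\pi$ is a non-zero-divisor in $\Lambda$. Hence $J(u)M(u)=\pi E$ for a matrix $E$ which is sent to $\Id$. With one new variable $V_j$ for each $g_j$, Taylor's formula gives
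$$g(u+\pi M(u)V)=\pi^2\,(v+EV+P(V)),$$
where $P$ has only terms of degree $\ge2$. Let $B$ be obtained from $B'[V]/(v+EV+P(V))$ by inverting the jacobian determinant with respect to $V$. It is \'etale over $B'$, so smooth over $R$, and $V\mapsto0$ defines a map $B\to\Lambda$. The map $R[Y]\to B$, $Y\mapsto u+\pi M(u)V$, kills $g$. It therefore kills $\pi\G a$, and also $\G a$ because $B$ is flat. This gives the required factorization $C\to B\to\Lambda$.
\end{proof}

\section{Generating families of Hasse--Schmidt derivations}\label{sec:gen}

In this section $k$ and $A$ are arbitrary.
\medskip

Fix an integer $l\ge1$. Let $H=\Z\langle Z_l,Z_{l+1},\dots\rangle$ be the free associative ring, graded by $\deg Z_i=i$. We put $Z_0=1$ and $Z_i=0$ for $0<i<l$. The coproduct $\Delta Z_i=\sum_{r+s=i}Z_r\otimes Z_s$ makes $H$ a connected graded cocommutative Hopf algebra, whose components $H_j$ are free of finite rank.

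\begin{stat}{Lemma}\label{dps}
There are $P_i\in H_{il}$, $i\ge0$, such that $P_0=1$, $P_1=Z_l$ and $\Delta P_i=\sum_{r+s=i}P_r\otimes P_s$.
\end{stat}

\begin{proof}
We first show that the graded dual $H^*$ is a polynomial ring over $\Z$ on homogeneous generators.\footnote{For $l=1$ this is the theorem on quasi-symmetric functions of \cite{Ha}. The idea of deducing it from Borel's theorem is taken from \cite{BR}.}

Let $K$ be a prime field. The map
$$H^*\otimes K\to\Pi(K),\qquad\varphi\mapsto\sum_\alpha\varphi(Z_{\alpha_1}Z_{\alpha_2}\cdots)\,\mathbf t^\alpha,$$
is injective because the monomials span $H$, and it is multiplicative by the definition of $\Delta$. So $H^*\otimes K$ is a domain. Borel's theorem \cite[Th.~7.11]{MM} says that a connected graded commutative Hopf algebra over a perfect field, of finite dimension in each degree, is as an algebra a tensor product of algebras with one homogeneous generator. (We double the degrees to avoid signs.) Hence $H^*\otimes K$ is a polynomial ring.

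The number of its generators of degree $j$ is determined by the Hilbert series, so it does not depend on $K$. This number is the dimension of $(H^*_+/(H^*_+)^2)_j\otimes K$, where $H^*_+$ is the part of positive degree. Therefore the finitely generated abelian groups $(H^*_+/(H^*_+)^2)_j$ are free. Homogeneous liftings of their bases generate the ring $H^*$, and a comparison of ranks in each degree shows that they are algebraically independent.

There is exactly one generator of degree $l$, and we may take it dual to $Z_l$. Let $\chi:H^*\to\Z$ be the ring homomorphism sending it to $1$ and the other generators to $0$. Then $\chi$ vanishes in the degrees not divisible by $l$, and in degree $il$ it is the evaluation at some $P_i\in H_{il}$. We have $P_0=1$ and $P_1=Z_l$, and the formula for $\Delta P_i$ expresses that $\chi$ is multiplicative.
\end{proof}

For $k$ of prime characteristic and $m$ finite, the following proposition is a consequence of results of Tirado Hern\'andez \cite[Th.~3.14 and 4.1]{T19} (see also \cite[\S 1]{NT}).

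\begin{stat}{Proposition}\label{lead}
Let $m$ be a length and $l$ an integer with $1\le l\le m$. If $\De\in\HS_k(A;m)$ and $D_i=0$ for $0<i<l$, then $D_l\in\Ider_k(A;\lfloor m/l\rfloor)$.
\end{stat}

\begin{proof}
Let $\rho:H\to\End_k(A)$ be the ring homomorphism with $\rho(Z_i)=D_i$ for $i\le m$ and $\rho(Z_i)=0$ for $i>m$. For $h\in H$ of degree $\le m$ with $\Delta h=\sum h'\otimes h''$, we have
$$\rho(h)(ab)=\sum\rho(h')(a)\,\rho(h'')(b),\qquad a,b\in A.$$
Indeed, this holds for the $Z_i$ with $i\le m$, and it is preserved by sums and products. So the $\rho(P_i)$ with $il\le m$ form a Hasse--Schmidt derivation, whose degree 1 component is $D_l$.
\end{proof}

\begin{stat}{Theorem}\label{gen}
Let $\DD=(\De^1,\dots,\De^n)$ be Hasse--Schmidt derivations of $A$ over $k$, of lengths $m_1,\dots,m_n$. For each length $j$ consider the condition
\begin{center}
$(G_j)$\quad the $D^d_1$ with $m_d\ge j$ generate the $A$-module $\Ider_k(A;j)$.
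\end{center}
\begin{enumerate}
\item[(1)] If $(G_{\lfloor m/l\rfloor})$ holds for all integers $l$ with $1\le l\le m$, then $\DD$ generates $\HS_k(A;m)$. If $\DD$ generates $\HS_k(A;m)$, then $(G_m)$ holds. Hence $\DD$ generates in all lengths if and only if all the $(G_j)$ hold.
\item[(2)] Suppose that all $m_d=\infty$. The map $c\mapsto c\bullet\DD$ from $(tA[[t]])^n$ to $\HS_k(A)$ is surjective (resp.\ bijective) if and only if $D^1_1,\dots,D^n_1$ is a system of generators (resp.\ a basis) of $\Ider_k(A)$.
\end{enumerate}
\end{stat}

\begin{proof}
(1) Let $\Ee\in\HS_k(A;m)$. As in \cite{FN}, we find the coefficients of $c$ degree by degree. Suppose that $l\le m$, that $c$ is admissible of degree $<l$, and that $c\bullet\DD\equiv E(t)$ modulo $t^l$. For $l=1$ we take $c=0$. Then
$$(c\bullet\DD)^{-1}E(t)\equiv\Id+\delta t^l\mod t^{l+1},\qquad\delta=E_l-(c\bullet\DD)_l.$$
By proposition \ref{lead}, $\delta\in\Ider_k(A;\lfloor m/l\rfloor)$. So $\delta=\sum_dC_{ld}D^d_1$, with $C_{ld}=0$ if $m_d<\lfloor m/l\rfloor$. The series $c'_d=c_d+C_{ld}t^l$ are admissible, and $c'\bullet\DD\equiv E(t)$ modulo $t^{l+1}$ by (\ref{lin}). This proves the first assertion, after passing to the limit if $m=\infty$.

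The second assertion holds because the degree 1 component of $c\bullet\DD$ is $\sum_{m_d\ge m}C_{1d}D_1^d$.
\medskip

(2) The statement on surjectivity is the case $m=\infty$ of (1). If the $D^d_1$ are linearly independent, the map is injective by (\ref{lin}). If they generate $\Ider_k(A)$ and satisfy a non-trivial relation $\sum a_dD^d_1=0$, we run the above construction for $E(t)=\Id$, starting with $C_{1d}=a_d$. We get $c\ne0$ with $c\bullet\DD=0\bullet\DD$.
\end{proof}

For a fixed $m$ only finitely many conditions $(G_j)$ occur in (1), whence the following corollary.

\begin{stat}{Corollary}\label{each}
If $\Der_k(A)$ is a noetherian $A$-module, then for each length $m$ the group $\HS_k(A;m)$ is generated by a finite family.
\end{stat}

The next proposition extends \cite[\S 2.1]{N12}, where $q=1$. See also \cite[\S 5]{Mi} for algebraically closed base fields.

\begin{stat}{Proposition}\label{ML}
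Let $q\ge1$ be an integer such that $\Ider_k(A;q)=\Ider_k(A;N)$ for all integers $N\ge q$. Then, for every integer $m\ge1$, each $\De\in\HS_k(A;qm)$ is congruent modulo $t^{m+1}$ to an element of $\HS_k(A)$. In particular, $\Ider_k(A;q)=\Ider_k(A)$.
\end{stat}

\begin{proof}
Put $N=q(m+1)$. We first find $\Ee\in\HS_k(A;N)$ congruent to $\De$ modulo $t^{m+1}$. Suppose that $\Ee$ is congruent to $\De$ modulo $t^l$ for some $l\le m$. For $l=1$ we take the identity. Then $E(t)^{-1}D(t)=\Id+\delta t^l+\cdots$ has length $qm$, and proposition \ref{lead} gives $\delta\in\Ider_k(A;q)$. So $\delta$ has an $N$-integral $G(t)$, and $E(t)G(t^l)\equiv D(t)$ modulo $t^{l+1}$. Induction on $l$ yields $\Ee$.

Repeating this with $m+1,m+2,\dots$ in place of $m$, we get $\De^{(j)}\in\HS_k(A;qj)$ for $j\ge m$, with $\De^{(m)}=\De$ and $\De^{(j+1)}\equiv\De^{(j)}$ modulo $t^{j+1}$. Their $t$-adic limit is the required element of $\HS_k(A)$.
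\end{proof}

\section{Finiteness of the chain of integrable derivations}

\numero\label{hyp} In this section $k$ is any ring and $A$ is a noetherian $k$-algebra essentially of finite type. Thus $A$ is a ring of fractions of a subalgebra $k[x]$, $x=(x_1,\dots,x_\nu)$.

Consider the ideal of $A[T_1,\dots,T_\nu]$ generated by the $f(x+T)$, where $f$ runs over the polynomials over $k$ with $f(x)=0$. Let $F$ be a finite system of generators of it, and notice that $F(0)=0$. Let $A'$ be a ring of fractions of $A$. An element of $A'_m$ is invertible as soon as its constant term is. Hence, for every length $m$, the map $\De\mapsto D(t)(x)-x$ is a bijection
\begin{equation}\label{eqs}
\HS_k(A';m)\simeq\{\xi\in(tA'_m)^\nu\mid F(\xi)=0\}.
\end{equation}
For $m=1$ we see that $\Der_k(A)$ is the kernel of a finite matrix over $A$. So it is finitely generated and commutes with localization.

\numero\label{tay} {\it The algebra of Taylor series of a Hasse--Schmidt derivation.}
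\medskip

Fix $\De\in\HS_k(A)$. The following construction is modelled on Picard--Vessiot rings (cf. \cite{MP}). We need infinitely many variables because $\De$ is not assumed to be iterative.

A \emph{connection} on an $A$-module $M$ is a sequence of additive maps $\nabla_i:M\to M$ with $\nabla_0=\Id$ and $\nabla_i(av)=\sum_{r+s=i}D_r(a)\nabla_s(v)$. We write $\nabla(t)=\sum\nabla_it^i$. For $\alpha=(\alpha_1,\dots,\alpha_r,0,\dots)$ and $v\in M$ we put
$$\nabla_\alpha=\nabla_{\alpha_r}\circ\cdots\circ\nabla_{\alpha_1},\qquad\tau(v)=\sum_\alpha\nabla_\alpha(v)\,\mathbf t^\alpha\in\Pi(M).$$
For the connection $\De$ on $A$ this is a $k$-algebra homomorphism $\tau:A\to\Pi(A)$. Let $\sigma_i(f)$ denote the coefficient of $t^i$ in $f(t,t_1,t_2,\dots)$. The $\sigma_i$ are $A$-linear, they satisfy $\sigma_i(fg)=\sum_{r+s=i}\sigma_r(f)\sigma_s(g)$, and
\begin{equation}\label{tau}
\tau(av)=\tau(a)\tau(v),\qquad\sigma_i\tau(v)=\tau(\nabla_iv).
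\end{equation}
Direct sums and tensor products of modules with connection have natural connections. For the latter, $\nabla_i(v\otimes w)=\sum_{r+s=i}\nabla_rv\otimes\nabla_sw$, and so $\tau(v\otimes w)=\tau(v)\otimes\tau(w)$.

On a free module with finite basis $(e_j)$, every matrix $U=\sum U_it^i$ over $A[[t]]$ with $U_0=\Id$ defines a connection by $\nabla(t)e_j=\sum_lU_{lj}e_l$, and all connections arise in this way. Let $Y_U$ be the matrix over $\Pi(A)$ with columns $\tau(e_j)$. From (\ref{tau}) we get
\begin{equation}\label{fund}
\sigma_i(Y_U)=Y_U\,\tau(U_i),
\end{equation}
where $\tau$ is applied to each entry of $U_i$.

We define $\Lambda\subset\Pi(A)$ as the set of all series $\lambda\tau(v)$, where $v$ belongs to a free module $M$ of finite rank with a connection and $\lambda:M\to A$ is $A$-linear. Direct sums and tensor products show that $\Lambda$ is an $A$-subalgebra. It is generated by $\tau(A)$ and the entries of the $Y_U$. By (\ref{tau}), the $\sigma_i$ form a Hasse--Schmidt derivation of $\Lambda$ over $A$. We call a subset \emph{stable} if all the $\sigma_i$ map it into itself.

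Each $Y_U$ is invertible over $\Lambda$. Indeed, let $U'$ be the inverse of the transpose of $U$. In the tensor product of the two connections, $\theta=\sum e_j\otimes e_j$ satisfies $\nabla(t)\theta=\theta$. Hence $\tau(\theta)=\theta$, which says that $Y_U\,{}^{\mathsf T}Y_{U'}=\Id$.

\begin{stat}{Lemma}\label{key}
\begin{enumerate}
\item[(1)] Every $f\in\Lambda^r\subset\Pi(A^r)$ is a $\Lambda$-linear combination of its coefficients $f_\alpha\in A^r$.
\item[(2)] A stable ideal of $\Lambda$ contains the coefficients of each of its elements.
\end{enumerate}
\end{stat}

\begin{proof}
Taking a direct sum, we write $f=\lambda\tau(v)$ with $v\in M$, $M$ free of finite rank and $\lambda:M\to A^r$ linear. Thus $f_\alpha=\lambda(\nabla_\alpha v)$. The submodule $M'$ generated by all the $\nabla_\alpha v$ is preserved by the $\nabla_i$, by the Leibniz rule. As $A$ is noetherian, $M'$ is generated by finitely many of the $\nabla_\alpha v$, say $v_1=v,v_2,\dots,v_h$.

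Choose a matrix $V$ over $A[[t]]$ with $V_0=\Id$ and $\nabla(t)v_j=\sum_lV_{lj}v_l$, and give $A^h$ the connection defined by $V$. The map $A^h\to M$, $e_j\mapsto v_j$, commutes with the $\nabla_i$, hence with $\tau$. Therefore
\begin{equation}\label{coef}
\lambda\tau(v_j)=\sum_{l=1}^h(Y_V)_{lj}\,\lambda(v_l),\qquad j=1,\dots,h.
\end{equation}
The $\lambda(v_l)$ are coefficients of $f$, so the case $j=1$ proves (1).

Now let $r=1$ and let $f$ belong to a stable ideal $\G a$. By (\ref{tau}), each $\lambda\tau(v_j)$ is obtained from $f$ by applying some of the $\sigma_i$, so it lies in $\G a$. Since $Y_V$ is invertible over $\Lambda$, (\ref{coef}) shows that all the $\lambda(v_l)$ lie in $\G a$. Hence $\G a$ contains $\lambda(M')$, and (2) follows.
\end{proof}

\begin{stat}{Proposition}\label{smooth}
The $A$-algebra $\Lambda$ is ind-smooth.
\end{stat}

\begin{proof}
We check the hypotheses of proposition \ref{fib}. Suppose that $\sum a_jf_j=0$, with $a_j\in A$ and $f_j\in\Lambda$. The coefficients of the vector $(f_j)$ are relations among the $a_j$ over $A$, and by lemma \ref{key} the vector $(f_j)$ is a combination of them. This is the equational criterion of flatness, so $\Lambda$ is flat.
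\medskip

Let $\p$ be a prime of $A$, $\kappa=\kappa(\p)$ and $\Lambda_\kappa=\Lambda\otimes_A\kappa$. By part (1) of the lemma, the kernel of $\Lambda\to\Pi(A/\p)$ is $\p\Lambda$. Hence $\Lambda_\kappa\subset\Pi(\kappa)$. For a finite field extension $\kappa'/\kappa$ the ring $\Pi(\kappa)\otimes_\kappa\kappa'=\Pi(\kappa')$ is a domain. So every $\kappa$-subalgebra of $\Lambda_\kappa$ is a geometrically reduced domain.

Every non-zero stable ideal of $\Lambda_\kappa$ is the unit ideal. Indeed, its inverse image in $\Lambda$ is stable and contains a series with a coefficient outside $\p$, and we apply part (2) of the lemma.
\medskip

Let $C\to\Lambda_\kappa$ be a map from a $\kappa$-algebra of finite type. Its image lies in the $\kappa$-subalgebra $B$ generated by the images of $\tau(A)$ and of the entries of finitely many $Y_U$. By (\ref{tau}) and (\ref{fund}), $B$ is stable. Since $A$ is essentially of finite type over $k$, $B$ is a ring of fractions of a finitely generated $\kappa$-subalgebra $B_0$, which we may choose to contain the image of $C$.

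Let $d=\dim B_0$ and let $\G j$ be the $d$-th Fitting ideal of $\Omega_{B_0/\kappa}$. Its zero set is the non-smooth locus of $B_0$, and $\G j\ne0$ because $B_0$ is a geometrically reduced domain. For each integer $m$, the series $\sum\sigma_it^i$ defines an automorphism of $B[t]/(t^{m+1})$ over $\kappa[t]/(t^{m+1})$. It preserves the $d$-th Fitting ideal of the module of relative differentials, which is the ideal generated by $\G j$. Hence $\G jB$ is stable. So is $\G j\Lambda_\kappa$, which is therefore the unit ideal.

Write $1=\sum b_ig_i$ with $b_i\in\G j$ and $g_i\in\Lambda_\kappa$. Then $C\to\Lambda_\kappa$ factors through $B_0[Z]/(\sum b_iZ_i-1)$. This algebra is smooth over $\kappa$: the $b_i$ generate its unit ideal, and after inverting $b_i$ it becomes a polynomial ring over the smooth algebra $B_0[1/b_i]$.
\end{proof}

For finite $m$ and finitely presented algebras, the next result is \cite[Cor.~2.3.5]{N12}. The difficulty for $m=\infty$ is that the denominators in a given integral may grow arbitrarily. We use $\Lambda$ to replace it by an algebraic integral, whose denominators are controlled as in Eisenstein's theorem.

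\begin{stat}{Proposition}\label{loc}
For every prime $\p$ of $A$ and every length $m$, we have $\Ider_k(A_\p;m)=\Ider_k(A;m)_\p$.
\end{stat}

\begin{proof}
The inclusion $\supset$ holds because Hasse--Schmidt derivations extend to $A_\p$. Let $\delta\in\Ider_k(A_\p;m)$, and let $\bar A$ be the image of $A$ in $A_\p$. It is enough to find $s\in A\setminus\p$ and a vector $\xi$ over $(A_\p)_m$ such that
\begin{equation}\label{eis}
F(\xi)=0,\qquad\xi\equiv\delta(x)t\mod t^2,\qquad\xi(st)\text{ has coefficients in }\bar A.
\end{equation}
Indeed, lift $\xi(st)$ to $\xi'\in(tA_m)^\nu$. The series $F(\xi')$ have no constant term, and their coefficients lie in the kernel of $A\to A_\p$. This kernel is finitely generated, so it is killed by some $s'\notin\p$. Then $F(\xi'(s't))=0$, and by (\ref{eqs}) the derivation $ss'\delta$ comes from $\Ider_k(A;m)$.

If $m$ is finite, any $m$-integral of $\delta$ provides (\ref{eis}), with $s$ a common denominator.
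\medskip

Let $m=\infty$ and let $\De\in\HS_k(A_\p)$ be an integral of $\delta$. Let $\Lambda$ be the algebra attached in \ref{tay} to $A_\p$ and $\De$. The $A_\p$-algebra map
$$A_\p[T]/(F)\to A_\p[[t]],\qquad T\mapsto D(t)(x)-x,$$
factors through $\Lambda$: send $T$ to $\tau(x)-x$, and then $(t_1,t_2,\dots)$ to $(t,0,\dots)$. By proposition \ref{smooth} it factors through a standard smooth algebra $A_\p[Y_1,\dots,Y_N]/(g_1,\dots,g_c)$, say by $T\mapsto h(Y)$ and $Y\mapsto y(t)$.

After translating $Y$ we have $y(0)=0$, and then $g(0)=0$ and $h(0)=0$. After a linear change of variables we have $g_j=Y_j-Q_j(Y)$ with $Q_j\in(Y)^2$. Write $y_j\equiv b_jt$ modulo $t^2$. Then $b_j=0$ for $j\le c$.

Choose $a\in A\setminus\p$ such that the $ab_j$ and the coefficients of $ah$ and of the $aQ_j$ lie in $\bar A$. The system
$$W_j=a^{-1}Q_j(aW)\quad(j\le c),\qquad W_j=ab_jt\quad(j>c)$$
has coefficients in $\bar A$. Since $Q_j\in(Y)^2$, successive approximation gives a solution $w\in(t\bar A[[t]])^N$. The vector $y'(t)=a\,w(t/a^2)$ satisfies $g(y')=0$ and $y'\equiv y$ modulo $t^2$. Put $\xi=h(y')$. Then $F(\xi)=0$ and $\xi\equiv\delta(x)t$ modulo $t^2$. Moreover $\xi(a^2t)=h(aw(t))$ has coefficients in $\bar A$, so (\ref{eis}) holds with $s=a^2$.
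\end{proof}

\begin{stat}{Theorem}\label{fin}
Let $k$ be any ring and $A$ a noetherian $k$-algebra essentially of finite type. Then:
\begin{enumerate}
\item[(1)] There is an integer $q\ge1$ such that $\Ider_k(A;q)=\Ider_k(A)$.
\item[(2)] For such a $q$ and every integer $m\ge1$, a Hasse--Schmidt derivation of length $m$ extends to length $\infty$ if and only if it extends to length $qm$.
\item[(3)] $\Ider_k(S^{-1}A)=S^{-1}\Ider_k(A)$ for every multiplicative set $S\subset A$.
\item[(4)] There is one finite family which generates $\HS_k(A;m)$ for all lengths $m\le\infty$.
\end{enumerate}
\end{stat}

\begin{proof}
(1) As in \cite{Mi}, we reduce to a module of finite length. Put $M_m=\Ider_k(A;m)$. The supports of the finitely generated modules $M_m/M_\infty$, $m<\infty$, form a decreasing sequence of closed subsets of the spectrum of $A$. So they are all equal to the same set $\Sigma$ for $m\ge q$, for some integer $q$. We have to show that $\Sigma$ is empty.

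Otherwise, let $\p$ be a minimal element of $\Sigma$. The module $(M_q/M_\infty)_\p$ has finite length, so the chain of the $(M_m)_\p$, $m<\infty$, is stationary. By proposition \ref{loc} this is the chain of the $\Ider_k(A_\p;m)$. By proposition \ref{ML} its stable value is $\Ider_k(A_\p)$, which is $(M_\infty)_\p$ by proposition \ref{loc} again. Hence $\p\notin\Sigma$, a contradiction.
\medskip

(2) follows from (1) and proposition \ref{ML}.
\medskip

(3) By proposition \ref{loc}, applied to $A$ and to $S^{-1}A$, these two submodules of $\Der_k(S^{-1}A)$ have the same localization at every prime.
\medskip

(4) For each $j\in\{1,\dots,q-1,\infty\}$, take $j$-integrals of a finite system of generators of $M_j$. Together they satisfy all the conditions $(G_j)$ of theorem \ref{gen}.
\end{proof}

\begin{remark}
The length $qm$ in (2) cannot be lowered. Let $q>1$ be a power of a prime $p$, $k=\F_p$ and $A=k[x]/(x^q)$. The equation in (\ref{eqs}) is $\xi^q=0$, so $\Ider_k(A;q)=\Ider_k(A)=Ax\,\partial/\partial x$. The Hasse--Schmidt derivation $x\mapsto x+t^m$ of length $m$ extends to length $qm-1$, but not to length $qm$.
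\end{remark}

\begin{remark}
Neither hypothesis on $A$ can be omitted. The field $\F_p(y_1,y_2,\dots)$ is a noetherian algebra over $\F_p(y_1^p,y_2^{p^2},\dots)$, and $\partial/\partial y_e$ is $(p^e-1)$-integrable but not $p^e$-integrable. The same holds for $\varepsilon_e\,\partial/\partial x$ on the algebra of finite type $k[x]/(\varepsilon_ex^{p^e}:e\ge1)$, where the $\varepsilon_e$ are the primitive idempotents of $k=\prod_{e\ge1}\F_p$.

Our proof gives no explicit value of $q$. It also does not treat quotients of $k[[X_1,\dots,X_n]]$, although corollary \ref{each} applies to them when $k$ is noetherian.
\end{remark}

\section{Application: coefficient fields and non-integrable derivations}

Let $R$ be a regular local ring with a quasi-coefficient field $k$. Nomura's theorem \cite[Th.~30.6]{Mat} characterizes the case where $\Der_k(R)$ has rank $\dim R$. If $\Ider_k(R)$ has this rank, the coefficient field of $\widehat R$ containing $k$ is the ring of constants of finitely many Hasse--Schmidt derivations of $R$ \cite[Th.~3.14 and 3.17]{FN}. The problem raised in \cite[Remark 3.16]{FN} is whether the two modules can differ. They agree when $R$ has a $p$-basis over $k$ (see \cite{T26}).

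We show that they can differ, even when $R$ is excellent and satisfies Nomura's conditions. The ring is built in the manner of F.~K.~Schmidt's classical discrete valuation rings.

\begin{stat}{Theorem}
Let $p$ be a prime and $q>1$ a power of $p$. There is an excellent discrete valuation ring $R$ of characteristic $p$, containing a coefficient field $k$, such that $\Der_k(R)=\Ider_k(R;q-1)$ is free of rank $1$, whereas $\Ider_k(R;q)=0$ and the group $\HS_k(R)$ is trivial.
\end{stat}

\begin{proof}
Let $k=\F_p(a_1,a_2,\dots)$, where the $a_i$ are indeterminates, and let $L=k((X))$. Put
$$y=\sum_{i\ge1}a_iX^{qi},\qquad z=\sum_{i\ge1}i\,a_iX^{qi},\qquad K=k(X,y),\qquad R=K\cap k[[X]].$$
Then $R$ is a discrete valuation ring with parameter $X$, fraction field $K$, coefficient field $k$ and completion $k[[X]]$.

Let $\partial_i$ be the derivation of $L$ which acts as $\partial/\partial a_i$ on the coefficients. The values of $\partial/\partial X,\partial_1,\dots,\partial_{n+1}$ on $X,a_1,\dots,a_n,y$ form a triangular matrix with diagonal $1,\dots,1,X^{q(n+1)}$. So $dX$, $dy$ and the $da_i$ are linearly independent in $\Omega_{L/\F_p}$. As they generate $\Omega_{K/\F_p}$, the map $\Omega_{K/\F_p}\otimes_KL\to\Omega_{L/\F_p}$ is injective. Hence $L/K$ is separable \cite[Th.~26.6]{Mat}, which for a discrete valuation ring means that $R$ is excellent.

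We claim that $z\notin K$. Otherwise $dz=b\,dy+b_0\,dX+\sum_{i=1}^nb_i\,da_i$ for some $n$ and some $b,b_i\in K$. Applying $\partial_i$ gives $b=i$ in $K$ for every $i>n$, which is impossible.
\medskip

Let $\De\in\HS_k(R;m)$ and $\xi=D(t)(X)-X$. The $D_i$ are continuous for the $X$-adic topology, so $D(t)$ sends each $g(X)\in R$ to $g(X+\xi)$. In particular, every $\delta\in\Der_k(R)$ is the restriction of $\delta(X)\,\partial/\partial X$. For $m=q$ we get
$$D(t)(y)=\sum_ia_i(X^q+\xi^q)^i=y+D_1(X)^qX^{-q}z\,t^q.$$
Since $D_q(y)\in K$ and $z\notin K$, we must have $D_1(X)=0$. Thus $\Ider_k(R;q)=0$, and $\HS_k(R)$ is trivial by proposition \ref{lead}.

On the other hand, the Hasse--Schmidt derivation $g(X)\mapsto g(X+t)$ of $L$, taken in length $q-1$, fixes $k$ and $y$. So it preserves $K$. It also preserves $k[[X]]$, hence $R$. Therefore $\partial/\partial X$ restricts to a $(q-1)$-integrable derivation of $R$, which is a basis of $\Der_k(R)$.
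\end{proof}

\end{document}
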